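\documentclass{article}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\ot}{\otimes}
\newcommand{\de}{\Delta}
\newcommand{\id}{\iota}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\df}{\operatorname{def}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}{\noindent\textbf{Proof.}}{\hfill $\blacksquare$\medskip}
\newenvironment{remark}{\medskip\noindent\textbf{Remark.}}{\medskip}

\begin{document}
\title{Rigidity of twisting. Quantum group structures on a von Neumann algebra with property (T).}
\author{Claude}
\date{Autonomous unpublished manuscript}
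\maketitle

\begin{abstract}
We prove that a II$_1$ factor with property (T) carries only countably many structures of locally compact quantum group, and that a separable finite von Neumann algebra contains the algebras of only countably many discrete quantum groups with property (T). This extends Popa's countable-to-one theorem from groups to quantum groups. The main tool is a stability theorem with a universal constant: a unital completely positive map between compact Kac algebras which almost respects the comultiplications in the trace norm is close to a morphism. It also shows that twisting cannot deform a compact Kac algebra continuously.
\end{abstract}

\section{Introduction}

A locally compact (l.c.) group can be recovered from its von Neumann algebra together with the comultiplication $\lambda_g\mapsto\lambda_g\ot\lambda_g$. This observation led to the theory of Kac algebras \cite{ES}, and later to the compact quantum groups of S.L. Woronowicz \cite{Wor} and the l.c. quantum groups of J. Kustermans and S. Vaes \cite{KV}. In all these theories a quantum group is a pair $(M,\de)$, and it is natural to ask how much $\de$ can vary when the algebra $M$ is fixed.

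Twisting is the standard way to vary it. One replaces $\de$ by $\de_\Omega=\Omega\de(\cdot)\Omega^*$, where the unitary $\Omega\in M\ot M$ is a 2-cocycle or, more generally, any unitary for which $\de_\Omega$ is coassociative. The construction was developed for Kac algebras by M. Enock and L. Vainerman \cite{EV}, \cite{Vai}. P. Fima and L. Vainerman \cite{FV} showed that it can deform the Haar measure, and obtained in this way a continuous family of pairwise non-isomorphic quantum groups on one von Neumann algebra. K. De Commer \cite{DC1} then proved that every 2-cocycle gives a l.c. quantum group.

The same question has a rigidity side. A. Connes conjectured that an i.c.c. group with property (T) is determined by its II$_1$ factor. This is now known to be false \cite{Zhou}, but S. Popa \cite[Section 4]{Popa} had proved that the factor determines the group up to countably many possibilities. Property (T) for discrete quantum groups was introduced by Fima \cite{Fima}, who used twisting to produce examples which are not groups; examples of a different nature are given in \cite{VV}. M. Donvil and S. Vaes \cite{DV} constructed particular quantum groups which are determined by their von Neumann algebras.

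Here we prove the countability theorem for all quantum groups with property (T). Popa's argument, like the related one of N. Ozawa \cite{Ozawa}, compares two representations of a single Kazhdan group. It is available because every Kazhdan group is a quotient of a finitely presented one \cite{Shalom}, and there are only countably many of these. Finitely presented quantum groups depend on real parameters, even when they have property (T), see Section \ref{SecEx}. We compare the comultiplications instead. Property (T) and separability give two of them which are uniformly close in the trace norm, and our main technical result says that close comultiplications are isomorphic. This result holds for all compact Kac algebras, with a constant independent of the algebra.

Several special cases of this rigidity are classical. For commutative algebras it says that two group laws which agree on most pairs are isomorphic \cite{BLR}, \cite{Drapal}. For group factors it is close to the criterion of A. Ioana, S. Popa and S. Vaes in terms of Fourier coefficients \cite[Section 3]{IPV}. In a fixed finite dimension, with a constant depending on the dimension, it follows from the finiteness theorem of D. \c{S}tefan \cite{Stefan}. The stability of one approximate representation of a compact quantum group in the operator norm was recently established by M. Brannan, J. Matsuda and E. S\'eguin \cite{BMS}. We have to correct all representations at once, compatibly with tensor products, starting from an estimate in the trace norm. We borrow the compression of the regular representation from W.T. Gowers and O. Hatami \cite{GH}, the averaging of projections from E. Christensen \cite{Chr}, and the quadratic iteration from D. Kazhdan \cite{Kaz}. The step which links them is a rank estimate for a convolution operator (Lemma \ref{LemRank}). It shows that the dimension of a representation does not have to grow during the correction.

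Our results are countability statements. They do not describe the comultiplications on a given factor, and they concern only quantum groups whose Haar measure is a finite trace.

The paper is organized as follows. Section 2 contains the definitions and the main results. The stability theorem is proved in Section \ref{SecStab}. We apply it to twisting in Section \ref{SecTwist} and to property (T) in Section \ref{SecT}. Section \ref{SecEx} contains examples, and three auxiliary results are proved in the Appendix.

\section{Preliminaries and main results}

\subsection{Notations}

All von Neumann algebras have separable predual. We write $\id$ for the identity map and $\ot$ for the spatial tensor product, we use the leg numbering notation, and we abbreviate ``unital completely positive'' to u.c.p.

Let $H$ be a finite dimensional Hilbert space with a fixed orthonormal basis, and $\tr$ the normalized trace on $B(H)$. Let $\cN$ be a von Neumann algebra with a normal semi-finite faithful trace $\Tr$. We view $Z\in B(H)\ot\cN$ as a matrix $(Z_{ij})$, with transpose $Z^t=(Z_{ji})$, and identify $y\in\cN$ with $1\ot y$. If $\theta$ is a linear map, $\theta(Z)$ means $(\id\ot\theta)(Z)$. When the entries of $Z$ are in $L^2(\cN)$, we put
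$$\Lambda_Z:H\to H\ot L^2(\cN),\qquad \Lambda_Z\xi=\Big(\sum_jZ_{ij}\xi_j\Big)_i,$$
$$\|Z\|_c=\|\Lambda_Z\|=\|(\id\ot\Tr)(Z^*Z)\|^{1/2},\qquad \|Z\|_2=(\tr\ot\Tr)(Z^*Z)^{1/2}.$$
If $\Tr$ is a state, then $\|Z\|_2\le\|Z\|_c\le\|Z\|$ and $\|(\id\ot\Tr)(Z)\|\le\|Z\|_c$.

\subsection{Compact Kac algebras \cite{ES}, \cite{Wor}}

A \textit{compact Kac algebra} is a l.c. quantum group $(M,\de)$ whose Haar weight is a tracial state $\tau$. By a \textit{representation} we mean a unitary $U\in B(H_U)\ot M$, with $H_U$ finite dimensional, such that $\de(U)=U_{12}U_{13}$. The tensor product of $U$ and $V$ is $U_{13}V_{23}$. The coefficients of representations span a dense Hopf $*$-algebra $\cO(M)$, with counit $\varepsilon$ and universal $C^*$-completion $C^u(M)$. The operator $(\id\ot\tau)(U)$ is the projection on the invariant vectors of $U$.

We use three consequences of the traciality of $\tau$.
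\begin{itemize}
\item The antipode extends to involutive $*$-anti-automorphisms $S$ of $M$ and of $C^u(M)$. We have $\tau S=\tau$ and $S(U_{ij})=U_{ji}^*$.
\item The transpose $U^t$ of a representation is unitary.
\item For $U$ irreducible, the $U_{ij}$ are pairwise orthogonal and $\|U_{ij}\|_2^2=1/\dim H_U$. Coefficients of inequivalent irreducible representations are orthogonal.
\end{itemize}
Put $\cH=L^2(M,\tau)$. The regular representation is the unitary $\cV\in B(\cH)\ot M$ given by $\cV(a\ot b)=\de(a)(1\ot b)$. It satisfies $(\id\ot\de)(\cV)=\cV_{12}\cV_{13}$.

Let $(P,\Gamma)$ be another compact Kac algebra. A \textit{morphism} from $P$ to $M$ is a unital $*$-homomorphism $\rho:C^u(P)\to M$ such that $\rho(U)$ is a representation of $M$ for every representation $U$ of $P$. It restricts to a homomorphism of Hopf $*$-algebras $\cO(P)\to\cO(M)$.

\subsection{Convolution}

The adjoint of the isometry $\de:\cH\to\cH\ot\cH$ restricts to a normal u.c.p. map $\de^*:M\ot M\to M$. We write $a*b=\de^*(a\ot b)$. For irreducible $U$, the orthogonality relations give $U_{ij}*U_{kl}=\delta_{jk}U_{il}/\dim H_U$, and coefficients of inequivalent irreducible representations have zero convolution. Checking on coefficients, we obtain, for $a,b,c\in M$,
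\begin{equation}\label{conv}
a*b=(\id\ot\tau)\big(\de(a)(1\ot S(b))\big)=(\tau\ot\id)\big((S(a)\ot1)\de(b)\big),
\end{equation}
\begin{equation}\label{convadj}
\langle a*b,c\rangle=\langle b,S(a^*)*c\rangle .
\end{equation}
By the second formula in (\ref{conv}) and coassociativity, the operator $b\mapsto a*b$ commutes with $\cV$.

\subsection{Property (T) \cite{CJ}, \cite{Fima}}\label{SecPrelT}

Let $(P,\Gamma)$ be a compact quantum group. A vector $\xi$ in a $*$-representation $\sigma$ of $C^u(P)$ is \textit{invariant} if $\sigma(x)\xi=\varepsilon(x)\xi$ for all $x$. The discrete dual of $P$ has property (T) if every $\sigma$ with almost invariant vectors has a non-zero invariant vector. Fima \cite[Section 3]{Fima} proved that $P$ is then a Kac algebra, is finitely generated and has a Kazhdan pair. In other words, there are a representation $u$, whose coefficients generate the algebra $\cO(P)$, and a constant $\kappa>0$ such that
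\begin{equation}\label{kazhdan}
\kappa\|\xi-\xi_0\|^2\le\|\xi\|^2-\re\langle\sigma((\tr\ot\id)(u))\xi,\xi\rangle
\end{equation}
for all $\sigma$ and $\xi$. Here $\xi_0$ is the projection of $\xi$ on the invariant vectors. We call $(u,\kappa)$ a Kazhdan pair.

If $M$ is a II$_1$ factor with property (T), then by \cite{CJ} there are $b_1,\dots,b_m\in M$ and $K>0$ with the following property. For all small enough $\delta>0$, a unit vector $\xi$ in an $M$-$M$ correspondence with $\|b_i\xi-\xi b_i\|<\delta$ for all $i$ lies within $K\delta$ of a central vector.

\subsection{Main results}

Let $(P,\Gamma)$ and $(M,\de)$ be compact Kac algebras and $\theta:C^u(P)\to M$ a u.c.p. map. For a representation $U$ of $P$, put $X=\theta(U)$ and define $d(\theta,U)\geq0$ by
$$d(\theta,U)^2=1-\re\,(\tr\ot\tau\ot\tau)\big(\de(X)^*X_{12}X_{13}\big).$$
The \textit{defect} of $\theta$ is $\df(\theta)=\sup_Ud(\theta,U)$. If $\theta$ is a homomorphism, then $d(\theta,U)^2=\frac12\|\de(X)-X_{12}X_{13}\|_2^2$. The main result of Section \ref{SecStab} is the following.

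\begin{theorem}\label{ThmStab}
If $\df(\theta)\le\epsilon\le1/300$, then there is a morphism $\rho$ from $P$ to $M$ such that $\|\rho(U)-\theta(U)\|_c\le13\epsilon$ for every representation $U$ of $P$.
\end{theorem}

In Section \ref{SecTwist} we apply it to two comultiplications on the same algebra.

\begin{theorem}\label{ThmTwist}
Let $(M,\de)$ be a compact Kac algebra with Haar state $\tau$.
\begin{enumerate}
\item Let $(M,\de')$ be a compact Kac algebra with the same Haar state. Suppose that $\|\de(x)-\de'(x)\|_2\le\delta\|x\|$ for all $x\in M$, where $\delta\le1/500$. Then there is an automorphism $\rho$ of $M$ such that
$$\de\circ\rho=(\rho\ot\rho)\circ\de'\qquad\text{and}\qquad\|\rho(x)-x\|_2\le26\,\delta\|x\|\quad(x\in M).$$
If $M$ is a factor, then $\rho$ is inner.
\item Let $\mathcal Z$ be the set of all unitaries $\Omega\in M\ot M$ for which $(M,\de_\Omega)$ is a l.c. quantum group. These quantum groups are compact, with Haar state $\tau$. If $\Omega,\Omega'\in\mathcal Z$ and $\|\Omega-\Omega'\|_2\le10^{-3}$, then $(M,\de_\Omega)\simeq(M,\de_{\Omega'})$. In particular, $(M,\de)$ has only countably many twists up to isomorphism.
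\end{enumerate}
\end{theorem}

No cocycle identity is required of $\Omega$ in the second statement. Section \ref{SecT} contains the proof of our principal result.

\begin{theorem}\label{ThmT}
\begin{enumerate}
\item Let $M$ be a II$_1$ factor with property (T). Up to inner automorphisms of $M$, there are only countably many $\de$ such that $(M,\de)$ is a l.c. quantum group.
\item Let $N$ be a finite von Neumann algebra. Up to isomorphism, there are only countably many compact quantum groups $(M,\de)$ whose dual has property (T) and which admit an injective normal $*$-homomorphism $M\to M_k(\C)\ot N$ for some $k$.
\end{enumerate}
\end{theorem}

In the second statement $M$ need not be a factor, and the embedding need not be unital or trace preserving. Thus a discrete quantum group with property (T) is determined, up to countably many possibilities, by any finite von Neumann algebra which contains its own.

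\section{Correction of approximate morphisms}\label{SecStab}

This section is devoted to the proof of Theorem \ref{ThmStab}. For $X\in B(H)\ot M$ we put
$$X^\sharp=(\id\ot\tau\ot\id)\big(X_{12}^*\de(X)\big)=(\Lambda_X^*\ot1)\cV_{23}(\Lambda_X\ot1).$$
For a function $X$ on a compact group, this is $X^\sharp(g)=\int X(h)^*X(hg)\,dh$. If $V$ is a representation, then $V^\sharp=V$. If $X$ and $Y$ are contractions, then $\|X^\sharp-Y^\sharp\|\le2\|X-Y\|$.

For a u.c.p. map $\theta:C^u(P)\to M$, define
$$\theta^\vee=S\circ\theta\circ S\qquad\text{and}\qquad\theta^\sharp=\de^*\circ(\theta^\vee\ot\theta)\circ\Gamma.$$
Both maps are u.c.p., because $S$ is an anti-automorphism on each side. We have $\theta^\vee(U)_{ij}=S(\theta(U_{ji})^*)$, so (\ref{conv}) gives $\theta^\sharp(U)=\theta(U)^\sharp$.

We say that a u.c.p. map $\theta$ satisfies $(R_\eta)$ if, for every representation $U$ of $P$, there is a representation $V$ of $M$ \textit{on the same space} $H_U$ with $\|\theta(U)-V\|\le\eta$. The norm here is the operator norm. Theorem \ref{ThmStab} will follow from two propositions.

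\begin{proposition}\label{PropFirst}
If $\df(\theta)\le\epsilon\le1/300$, then $\theta^\sharp$ satisfies $(R_{16\epsilon^2})$, and $\|\theta^\sharp(U)-\theta(U)\|_c\le2\epsilon+6\epsilon^2$ for all $U$.
\end{proposition}

\begin{proposition}\label{PropSecond}
If $\theta$ satisfies $(R_\eta)$ with $\eta\le1/5000$, then there is a morphism $\rho$ with $\|\rho(U)-\theta(U)\|\le198\eta$ for all $U$.
\end{proposition}

Both proofs use the following lemma. We call a closed subspace $K\subset H\ot\cH$ \textit{invariant} if its projection $p_K$ commutes with $\cV_{23}$.

\begin{lemma}\label{LemCompress}
Let $X\in B(H)\ot M$ be a contraction and $K$ an invariant subspace with $\dim K\le\dim H$. Suppose that $\Lambda_X^*p_K\Lambda_X\ge1-\gamma$, where $0\le\gamma<1$. Then there is a representation $V$ on $H$ with $\|X^\sharp-V\|\le3\gamma$.
\end{lemma}

\begin{proof}
The operator $p_K\Lambda_X:H\to K$ is injective, hence bijective. Let $JT$ be its polar decomposition. Then $J:H\to K$ is unitary and $1-\gamma\le T\le1$. Since $K$ is invariant, $V=(J^*\ot1)\cV_{23}(J\ot1)$ is a representation. With $L=(1-p_K)\Lambda_X$, we have
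$$X^\sharp=(T\ot1)V(T\ot1)+(L^*\ot1)\cV_{23}(L\ot1).$$
The first term is within $2\gamma$ of $V$, and $\|L\|^2\le\gamma$.
\end{proof}

\subsection{From the trace norm to the operator norm}\label{SecFirst}

Let $\theta:C^u(P)\to M$ be u.c.p. By Proposition \ref{PropDil}, we can write $\theta=(\omega_k\ot\id)\circ\pi$. Here $\pi:C^u(P)\to B(\cK)\ot M$ is a unital $*$-homomorphism, $\cK$ is infinite dimensional and $k\in\cK$ is a unit vector. Identify $\cK\ot\cK$ with $\cK$ so that $k\ot k$ corresponds to $k$. We then have two unital $*$-homomorphisms
$$\alpha=(\id\ot\de)\circ\pi,\qquad\beta=(\pi\ot\pi)\circ\Gamma$$
from $C^u(P)$ to $\cN=B(\cK)\ot M\ot M$.

Let $e$ be the projection on $\C k$. Identify $e\cN e$ with $M\ot M$, and normalize the product trace on $\cN$ by $\Tr(e)=1$. For $X=\theta(U)$ we have
$$e\alpha(U)e=\de(X),\qquad e\beta(U)e=X_{12}X_{13}.$$
In the notation of Proposition \ref{PropAver}, this gives
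\begin{equation}\label{defT}
d(\theta,U)^2=1-\re\langle T_Ue,e\rangle .
\end{equation}

Assume now that $\df(\theta)\le\epsilon\le1/300$. By Proposition \ref{PropAver}, there is $v\in\cN$ such that $\alpha(x)v=v\beta(x)$ for all $x$ and such that $z=e-v$ satisfies $\|z\|_2\le\epsilon$. Fix $U$, and put $H=H_U$, $X=\theta(U)$, $\Lambda=\Lambda_X$ and
\begin{equation}\label{Z}
Z=\alpha(U)e-e\beta(U)=\alpha(U)z-z\beta(U),\qquad D=eZe=\de(X)-X_{12}X_{13}.
\end{equation}
It is essential below that $z$ acts trivially on $H$.

\begin{lemma}\label{LemCol}
We have $\|D\|_c\le2\epsilon$ and $\re\,(\id\ot\tau\ot\tau)\big(\de(X)^*X_{12}X_{13}\big)\ge1-2\epsilon^2$ in $B(H)$.
\end{lemma}

\begin{proof}
Let $y\in\cN\cap L^2(\cN)$. Clearly $(\id\ot\Tr)(|\alpha(U)y|^2)=\|y\|_2^2\,1$. Since $U^t$ is unitary, the $(i,j)$ entry of $(\id\ot\Tr)(|y\beta(U)|^2)$ is
$$\sum_l\Tr\big(\beta(U_{li})^*y^*y\,\beta(U_{lj})\big)=\Tr\Big(y^*y\,\beta\big(\sum_lU_{lj}U_{li}^*\big)\Big)=\delta_{ij}\|y\|_2^2.$$
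Taking $y=z$, we get $\|D\|_c\le\|Z\|_c\le2\epsilon$. Taking $y=e$, we get
$$(\id\ot\Tr)(Z^*Z)=2-2\re\,(\id\ot\tau\ot\tau)\big(\de(X)^*X_{12}X_{13}\big).$$
The left-hand side is at most $4\epsilon^2$.
\end{proof}

Define the convolution operator $C$ on columns $b=(b_j)\in H\ot M$ by
$$(Cb)_i=\sum_jX_{ij}*b_j .$$
Here $\|b\|$ denotes the norm of $b$ in the Hilbert space $H\ot\cH$. By (\ref{convadj}), the adjoint $C^*$ is the operator built in the same way from $\theta^\vee(U)$.

\begin{lemma}\label{LemConv}
If $b\in H\ot M$, and $a=Cb$ or $a=C^*b$, then
$$\sum_ia_i^*a_i\le\|b\|^2\,1\qquad\text{and}\qquad\sum_ia_ia_i^*\le\|b\|^2\,1.$$
In particular, $C$ extends to a contraction on $H\ot\cH$. It commutes with $\cV_{23}$, and $\re(\Lambda^*C\Lambda)\ge1-2\epsilon^2$.
\end{lemma}

\begin{proof}
Let $a=Cb$, and let $\mathbf b$ be the column with entries $1\ot S(b_j)$. By (\ref{conv}), the column $(a_i)$ is obtained by applying $\id\ot\tau$ to the entries of $\de(X)\mathbf b$. The Schwarz inequality for $\id\ot\tau$ gives
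$$\sum_ia_i^*a_i\le(\id\ot\tau)\big(\mathbf b^*\de(X^*X)\mathbf b\big)\le\|b\|^2\,1.$$
Since $\tau$ is a trace, we can also move $1\ot S(b_j)$ to the left in (\ref{conv}). Thus the row $(a_i)$ is obtained by applying $\id\ot\tau$ to the entries of $\mathbf b^t\de(X^t)$. As $X^t=\theta(U^t)$ is a contraction, the second inequality follows in the same way. For $a=C^*b$, replace $\theta$ by $\theta^\vee$.

We have already noted that convolution commutes with $\cV$. Finally, the definition of convolution gives
$$\Lambda^*C\Lambda=(\id\ot\tau\ot\tau)\big(\de(X)^*X_{12}X_{13}\big),$$
and Lemma \ref{LemCol} applies.
\end{proof}

Let $K$ be the spectral subspace of $|C|$ corresponding to $[\frac12,1]$. It is invariant, because $C$ and $C^*$ commute with $\cV_{23}$.

\begin{lemma}\label{LemRank}
We have $\dim K\le\dim H$.
\end{lemma}

\begin{proof}
Define a bounded operator $R$ on $H\ot\cH$, of rank at most $\dim H$, by
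$$\langle Rb,a\rangle=\sum_l\Big(\sum_i\tau(a_i^*X_{il})\Big)\Big(\sum_j\tau(X_{lj}S(b_j))\Big).$$
For $a,b\in H\ot M$, let $\mathbf a$ and $\mathbf b$ be the columns with entries $a_i\ot1$ and $1\ot S(b_j)$ in $e\cN e$. By (\ref{conv}) and (\ref{Z}),
$$\langle(C-R)b,a\rangle=(\tau\ot\tau)(\mathbf a^*D\,\mathbf b)=\Tr(\mathbf a^*\alpha(U)z\,\mathbf b)-\Tr(\mathbf a^*z\,\beta(U)\mathbf b).$$
Suppose that $\sum a_ia_i^*\le1$ and $\sum b_j^*b_j\le1$. Then $\|a\|\le1$ and $\|b\|\le1$. Moreover $\sum S(b_j)S(b_j)^*=S(\sum b_j^*b_j)\le1$, so
$$\sum_j\|z(1\ot S(b_j))\|_2^2\le\epsilon^2,\qquad\sum_i\|z^*(a_i\ot1)\|_2^2\le\epsilon^2 .$$
By the Cauchy--Schwarz inequality, each of the two traces has modulus at most $\epsilon$. Hence $|\langle(C-R)b,a\rangle|\le2\epsilon$.

By Lemma \ref{LemConv}, this estimate applies to $b=C^*\zeta$ and $a=C\zeta'$, for all $\zeta,\zeta'\in H\ot M$ of norm at most $1$. Therefore $\|C^*(C-R)C^*\|\le2\epsilon$, that is,
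$$\|CC^*C-CR^*C\|\le2\epsilon .$$
If $\dim K>\dim H$, there is a unit vector $\zeta\in K$ with $CR^*C\zeta=0$. Then $\frac18\le\|\,|C|^3\zeta\|=\|CC^*C\zeta\|\le2\epsilon$, which is a contradiction.
\end{proof}

\noindent\textit{Proof of Proposition \ref{PropFirst}.} Let $\xi\in H$ be a unit vector and $\zeta=\Lambda\xi$. Then $\|\zeta\|\le1$, and $\|C\zeta\|\ge1-2\epsilon^2$ by Lemma \ref{LemConv}. Thus
$$1-4\epsilon^2\le\|C\zeta\|^2\le\|p_K\zeta\|^2+\tfrac14\big(1-\|p_K\zeta\|^2\big),$$
so $\Lambda^*p_K\Lambda\ge1-\frac{16}{3}\epsilon^2$. By Lemmas \ref{LemCompress} and \ref{LemRank}, $X^\sharp$ is within $16\epsilon^2$ of a representation on $H$. We also get $\|1-\Lambda^*\Lambda\|\le6\epsilon^2$. Now
$$X^\sharp-X=(\id\ot\tau\ot\id)(X_{12}^*D)-\big((1-\Lambda^*\Lambda)\ot1\big)X .$$
By the Schwarz inequality, the first term has $c$-norm at most $\|D\|_c\le2\epsilon$. \hfill$\blacksquare$

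\subsection{The iteration}

The operation $\sharp$ brings the elements $\theta(U)$ closer to representations, but it does not preserve multiplicativity. We restore multiplicativity after each step.

\begin{lemma}\label{LemHom}
Suppose that a u.c.p. map $\theta$ satisfies $(R_\eta)$ with $\eta<1/32$. Then there is a unital $*$-homomorphism $\rho:C^u(P)\to M$ with $\|\rho(U)-\theta(U)\|\le24\eta$ for all $U$.
\end{lemma}

\begin{proof}
Take $\pi$ as in Section \ref{SecFirst}, and regard $e$ now as a projection of trace $1$ in $B(\cK)\ot M$. Then $\theta(x)=e\pi(x)e$. The contraction $X=\theta(U)$ is within $\eta$ of a unitary, so
$$\|(1-e)\pi(U)e\|^2=\|1-X^*X\|\le2\eta,\qquad\|e\pi(U)(1-e)\|^2=\|1-XX^*\|\le2\eta .$$
Hence $\|\pi(U)e\pi(U)^*-e\|\le s$ for all $U$, where $s=\sqrt{2\eta}<\frac14$. Apply Proposition \ref{PropAver} with $\alpha=\beta=\pi$. We obtain a self-adjoint element $y$ which commutes with the image of $\pi$ and satisfies $\|y-e\|\le s$. Its spectral projection $f$ for $[\frac12,\infty)$ commutes with the image of $\pi$, and $\|f-e\|\le2s<1$.

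Put $h=(efe)^{1/2}$. We have $\|(1-f)e\|\le2s$, so $\|e-h\|\le\|e-efe\|\le4s^2$. Since $\|f-e\|<1$, the element $w=feh^{-1}$ satisfies $w^*w=e$ and $ww^*=f$. Therefore $\rho(x)=w^*\pi(x)w$ is a unital $*$-homomorphism into $e(B(\cK)\ot M)e=M$. Finally,
$$\theta(U)=h\rho(U)h+e(1-f)\pi(U)(1-f)e ,$$
so $\|\theta(U)-\rho(U)\|\le12s^2=24\eta$.
\end{proof}

\noindent\textit{Proof of Proposition \ref{PropSecond}.} Put $\eta_n=2^{-n}\eta$ and $\theta_0=\theta$. Suppose that $\theta_n$ is u.c.p. and satisfies $(R_{\eta_n})$. Let $\rho_n$ be the homomorphism given by Lemma \ref{LemHom}, and put $\theta_{n+1}=\rho_n^\sharp$.

Fix $U$. The unitary $Y=\rho_n(U)$ is within $25\eta_n$ of a representation $V$ on $H_U$. The operator $\Lambda_V$ is an isometry and $\cV_{23}(\Lambda_V\ot1)=(\Lambda_V\ot1)V$. So its range $K$ is an invariant subspace of dimension $\dim H_U$. The operator $\Lambda_Y$ is also an isometry, and
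$$\|(1-p_K)\Lambda_Y\|\le\|\Lambda_Y-\Lambda_V\|\le25\eta_n .$$
By Lemma \ref{LemCompress}, $Y^\sharp$ is within $3(25\eta_n)^2\le\eta_{n+1}$ of a representation on $H_U$. Thus $\theta_{n+1}$ satisfies $(R_{\eta_{n+1}})$. Moreover,
$$\|\theta_{n+1}(U)-\theta_n(U)\|\le\|Y^\sharp-V^\sharp\|+\|V-Y\|+\|Y-\theta_n(U)\|\le99\eta_n .$$

It follows that $\theta_n$ and $\rho_n$ converge pointwise in norm to the same unital $*$-homomorphism $\rho$, and that $\|\rho(U)-\theta(U)\|\le198\eta$. Each $\rho(U)$ is a norm limit of representations, so it is a representation. \hfill$\blacksquare$

\medskip
\noindent\textit{Proof of Theorem \ref{ThmStab}.} Since $16\epsilon^2\le1/5000$, Propositions \ref{PropFirst} and \ref{PropSecond} give a morphism $\rho$ with $\|\rho(U)-\theta^\sharp(U)\|\le3168\epsilon^2$. Hence $\|\rho(U)-\theta(U)\|_c\le2\epsilon+3174\epsilon^2\le13\epsilon$. \hfill$\blacksquare$

\section{Twisting of compact Kac algebras}\label{SecTwist}

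\noindent\textit{Proof of Theorem \ref{ThmTwist}.} (1) Consider the closed convex hull in $L^2(M\ot M)$ of the elements $\de(a)\de'(a)^*$, where $a\in M$ is unitary. Let $v$ be its element of minimal norm. Then $\|v-1\|_2\le\delta$, and the uniqueness of $v$ gives $\de(x)v=v\de'(x)$ for all $x\in M$. If $U$ is a representation of $(M,\de')$, then
$$\de(U)-U_{12}U_{13}=\de(U)(1-v)-(1-v)\de'(U)$$
has $2$-norm at most $2\delta$. So the canonical map from $C^u(M,\de')$ to $(M,\de)$ has defect at most $\sqrt2\,\delta<1/300$. By Theorem \ref{ThmStab}, there is a morphism $\rho$ from $(M,\de')$ to $(M,\de)$ with
$$\|\rho(U)-U\|_c\le13\sqrt2\,\delta<1$$
for all $U$.

Let $U$ be irreducible and non-trivial. Then $(\id\ot\tau)(U)=0$, so $(\id\ot\tau)(\rho(U))$ is a projection of norm less than $1$, and it vanishes. Thus $\rho$ preserves $\tau$. It therefore extends to a normal injective $*$-homomorphism $M\to M$, and $\de\circ\rho=(\rho\ot\rho)\circ\de'$.

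Apply Proposition \ref{PropAver} with $\cN=M$, $\alpha=\rho$, $\beta$ the canonical map, and $y=1$. Here $1-\re\langle T_U1,1\rangle=\frac12\|\rho(U)-U\|_2^2\le(13\delta)^2$. We get $w\in M$ with $\|w-1\|_2\le13\delta$ and $\rho(x)w=wx$ for all $x\in M$. Hence
$$\|\rho(x)-x\|_2\le26\,\delta\|x\|,$$
and the same estimate holds for matrices over $M$.

The algebra $\rho(M)$ is the closed span of the coefficients of a family of irreducible representations of $(M,\de)$. Suppose that an irreducible representation $V$ is not equivalent to any member of this family. Then its coefficients are orthogonal to $\rho(M)$, so $\|\rho(V)-V\|_2=\sqrt2>26\delta$, which is impossible. Thus $\rho$ is onto. The elements $w^*w$ and $ww^*$ are then central. If $M$ is a factor, $w$ is a non-zero multiple of a unitary, and $\rho$ is inner.

(2) For $\Omega\in\mathcal Z$ we have $(\tau\ot\tau)\circ\de_\Omega=\tau$, because $\tau\ot\tau$ is a trace. By Proposition \ref{PropHaar}, $(M,\de_\Omega)$ is a compact Kac algebra with Haar state $\tau$. Since
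$$\|\de_\Omega(x)-\de_{\Omega'}(x)\|_2\le2\|\Omega-\Omega'\|_2\|x\|,$$
the second assertion follows from (1). The last one follows from the separability of $L^2(M\ot M)$. \hfill$\blacksquare$

\begin{remark}
Two Kac algebra structures on a $C^*$-algebra of dimension $n$ which give the same tensor product multiplicities for its modules are twists of each other. A $10^{-3}$-separated subset of the unit ball of $\C^{n^2}$ has at most $2001^{2n^2}$ points. So there are at most $2001^{2n^2}$ such structures, up to isomorphism.
\end{remark}

\section{Quantum groups with property (T)}\label{SecT}

\noindent\textit{Proof of Theorem \ref{ThmT}.} (1) Let $\tau$ be the unique tracial state of $M$. Every comultiplication satisfies $(\tau\ot\tau)\circ\de=\tau$. By Proposition \ref{PropHaar}, every l.c. quantum group structure on $M$ is a compact Kac algebra with Haar state $\tau$.

Take $b_1,\dots,b_m$ and $K$ as in Section \ref{SecPrelT}, and fix a small $\delta>0$ with $2K\delta\le1/500$. By separability, any uncountable family of comultiplications contains two members $\de,\de'$ with $\|\de(b_i)-\de'(b_i)\|_2<\delta$ for all $i$. Make $L^2(M\ot M)$ a correspondence by $x\cdot\xi\cdot y=\de(x)\xi\de'(y)$. It has a central vector within $K\delta$ of $1$. Hence $\|\de(x)-\de'(x)\|_2\le2K\delta\|x\|$ for all $x$. By Theorem \ref{ThmTwist}, $\de$ and $\de'$ are conjugate by an inner automorphism.

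\medskip
(2) We first make the embeddings trace preserving. Fix a faithful normal tracial state on $N$, and give $\cN=B(\ell^2)\ot N\ot L^\infty(\R_+)$ the product trace $\Tr$. Let $j:M\to M_k(\C)\ot N$ be an embedding, and let $\tau$ be the Haar state of $M$, which is a trace by Section \ref{SecPrelT}.

The pull-back under $j$ of the trace of $M_k(\C)\ot N\subset B(\ell^2)\ot N$ has the form $\tau(h\,\cdot)$. Here $h$ is a strictly positive integrable function on the measure space $Y$ underlying the center of $M$. Let $q\in M\ot L^\infty(\R_+)$ be the central projection given by the set $\{(y,t):t\,h(y)\le1\}$. Then $x\mapsto(j\ot\id)((x\ot1)q)$ is a normal $*$-homomorphism $M\to\cN$ which carries $\tau$ to $\Tr$.

Suppose now that the statement is false. Then there is an uncountable family of pairwise non-isomorphic quantum groups $(M_i,\de_i)$, with Kazhdan pairs $(u_i,\kappa_i)$ and trace preserving embeddings $j_i:M_i\to\cN$. Passing to an uncountable subfamily, we may assume that all $u_i$ have the same dimension $n$ and that all $\kappa_i\ge\kappa>0$. Choose $\delta>0$ so small that the numbers $\delta'=\delta+\sqrt{2\delta}$ and $\epsilon=\sqrt{6\delta'/\kappa}$ satisfy
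$$\epsilon\le1/300,\qquad\delta'+13\epsilon<n^{-1/2}.$$
Since $L^2(\cN)$ is separable, there are $i\neq l$ with $\|j_i(u_i)-j_l(u_l)\|_2\le\delta$.

Let $j_l^*:\cN\to M_l$ be the adjoint of $j_l$ with respect to the traces. It is the compression by $j_l(1)$, followed by the conditional expectation onto $j_l(M_l)$ and by $j_l^{-1}$. So it is u.c.p., it contracts the $2$-norm, and $j_l^*j_l=\id$. Put $\theta_0=j_l^*j_i$, and define a u.c.p. map $\theta:C^u(M_i)\to M_l$ by
$$\theta(x)=\theta_0(x)+\varepsilon(x)(1-\theta_0(1)).$$
We have $\|\theta_0(u_i)-u_l\|_2\le\delta$ and $\theta_0(u_i)^*\theta_0(u_i)\le1\ot\theta_0(1)$. Hence $\tau_l(1-\theta_0(1))\le2\delta$, and so $\|\theta(u_i)-u_l\|_2\le\delta'$. As $u_l$ is a representation, it follows that $d(\theta,u_i)^2\le3\delta'$.

Take $\alpha$, $\beta$ and $e$ associated with $\theta$ as in Section \ref{SecFirst}, and let $v$ be the projection of $e$ on the intertwiners. By (\ref{defT}) and Proposition \ref{PropAver},
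$$\df(\theta)^2\le2\|e-v\|_2^2\le\frac2\kappa\,d(\theta,u_i)^2\le\epsilon^2 .$$
Theorem \ref{ThmStab} gives a morphism $\rho$ from $M_i$ to $M_l$ with $\|\rho(u_i)-u_l\|_2<n^{-1/2}$.

Put $t=(\id\ot\tau_l)(\rho(u_i)u_l^*)\in M_n(\C)$. The invariance of $\tau_l$ gives $\rho(u_i)(t\ot1)=(t\ot1)u_l$. The normalized Hilbert--Schmidt norm of $t-1$ is less than $n^{-1/2}$, so $\|t-1\|<1$ and $t$ is invertible. Therefore $\rho$ maps the span $E_i$ of the coefficients of $u_i$ onto the corresponding span $E_l$. Exchanging $i$ and $l$, we get a morphism $\rho'$ which maps $E_l$ onto $E_i$.

The map $\rho'\rho$ sends each of the finite dimensional spaces $(\C1+E_i)^m$ onto itself. Their union is $\cO(M_i)$, so $\rho'\rho$ is bijective on $\cO(M_i)$. Similarly $\rho\rho'$ is bijective on $\cO(M_l)$. Thus $\rho$ is an isomorphism of Hopf $*$-algebras, and $(M_i,\de_i)\simeq(M_l,\de_l)$. This is a contradiction. \hfill$\blacksquare$

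\section{Examples}\label{SecEx}

\subsection{A continuous family with property (T)}

Let $L$ be a finitely presented i.c.c. Kazhdan group with a 2-cocycle $b:L\times L\to\Z$ which is non-zero on some 2-cycle, for example $L=PSp_4(\Z)$. Put $G=L\times L$, and let $g\mapsto\tilde g$ be the flip of $G$. For $t\in\R$, define a 2-cocycle on $G$ by
$$\omega_t\big((g_1,g_2),(h_1,h_2)\big)=\exp\big(2\pi it\,(b(g_1,h_1)-b(g_2,h_2))\big).$$
Let $\cO_t=\C[G]\oplus\C_{\omega_t}[G]$, and denote the canonical bases of the two summands by $(u_g)$ and $(v_g)$. Since $\omega_t(\tilde g,\tilde h)=\overline{\omega_t(g,h)}$, the formulas
$$\de(u_g)=u_g\ot u_g+v_g\ot v_{\tilde g},\qquad\de(v_g)=u_g\ot v_g+v_g\ot u_{\tilde g}$$
define a $*$-homomorphism. The matrices $\left(\begin{smallmatrix}u_g&v_g\\v_{\tilde g}&u_{\tilde g}\end{smallmatrix}\right)$ are unitary representations, and the mean of the two canonical traces is invariant. We obtain a finitely presented compact Kac algebra on $M_t=\mathcal L(G)\oplus\mathcal L_{\omega_t}(G)$.

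As in Rieffel's deformation, the coalgebra is fixed and the product varies with $t$. The counit is the trivial representation of the first summand, so the dual of $M_t$ has property (T).

The center of $\cO_t$ is $\C^2$. So an isomorphism of Hopf $*$-algebras $\cO_t\to\cO_s$ preserves the two summands. On the first one it is given by an automorphism $a$ of $G$. On the second one it respects the $G$-grading coming from $\de$, so $\omega_t$ and $\omega_s\circ a$ are cohomologous. The group $\mathrm{Aut}(G)$ is countable and the map $t\mapsto[\omega_t]$ is countable-to-one. Thus the family contains a continuum of non-isomorphic quantum groups.

By Theorem \ref{ThmT}, a given finite von Neumann algebra contains only countably many of the $M_t$. For twisted group factors, this phenomenon is due to R. Nicoara, S. Popa and R. Sasyk \cite{NPS}.

\subsection{The role of the hypotheses}

Theorem \ref{ThmTwist} fails when the Haar measure is infinite. The twists of $\mathcal L(\C^*\ltimes\C)$ constructed in \cite{FV} come from a strongly continuous family of 2-cocycles $\Omega_x$, and they are pairwise non-isomorphic for $x\ge0$. Its second part also fails when the Haar state is not a trace, since a twist of a compact quantum group can then be non-compact \cite{DC2}.

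Property (T) cannot be dropped from Theorem \ref{ThmT}. The hyperfinite II$_1$ factor is the algebra of every amenable i.c.c. group, and so it carries a continuum of non-isomorphic comultiplications. Finally, countability cannot be improved to uniqueness, even among cocommutative structures \cite{Zhou}.

\section{Appendix}

Let $(P,\Gamma)$ be a compact Kac algebra, $\cN$ a von Neumann algebra with a normal semi-finite faithful trace, and $\alpha,\beta:C^u(P)\to\cN$ unital $*$-homomorphisms. We call $y\in L^2(\cN)$ an \textit{intertwiner} if $\alpha(x)y=y\beta(x)$ for all $x$. For a representation $U$ of $P$, put
$$T_Uy=(\tr\ot\id)\big(\alpha(U)(1\ot y)\beta(U)^*\big).$$

\begin{proposition}\label{PropAver}
Let $y\in\cN\cap L^2(\cN)$, and let $v$ be its orthogonal projection on the space of intertwiners.
\begin{enumerate}
\item We have $v\in\cN$ and $\|v-y\|\le\sup_U\|T_Uy-y\|$. If $\alpha=\beta$ and $y=y^*$, then $v=v^*$.
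\item We have $\|y-v\|_2^2\le\sup_U\big(\|y\|_2^2-\re\langle T_Uy,y\rangle\big)\le2\|y-v\|_2^2$.
\item If $(u,\kappa)$ is a Kazhdan pair for $P$, then $\kappa\|y-v\|_2^2\le\|y\|_2^2-\re\langle T_uy,y\rangle$.
\end{enumerate}
\end{proposition}

\begin{proof}
The maps $T_U$ are contractions on $\cN$ and on $L^2(\cN)$, and $T_UT_V=T_{U\ot V}$. So the closed convex hull in $L^2(\cN)$ of the elements $T_Uy$ is invariant under every $T_U$. Its element $v'$ of minimal norm is fixed by all of them.

The map $\tr\ot\id$ is an orthogonal projection in $L^2$, and $\alpha(U)(1\ot v')\beta(U)^*$ has the same $2$-norm as $v'$. Hence this element equals $1\ot v'$, and $v'$ is an intertwiner. Intertwiners are fixed by the contractions $T_U$, hence also by their adjoints. So $T_Uy-y$ is orthogonal to the intertwiners, and $v'=v$.

Closed balls for the operator norm have closed intersection with $L^2(\cN)$, which gives (1). The first inequality in (2) follows from $\|y-v\|_2^2=\|y\|_2^2-\langle v,y\rangle$ and the fact that $v$ lies in the convex hull. The second one follows from
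$$\|y\|_2^2-\langle T_Uy,y\rangle=\|y-v\|_2^2-\langle T_U(y-v),y-v\rangle .$$

Since $S$ is a $*$-anti-automorphism, the formula $\sigma(U_{ij})\xi=\sum_l\alpha(U_{il})\,\xi\,\beta(U_{jl})^*$ defines a $*$-representation $\sigma$ of $C^u(P)$ on $L^2(\cN)$. Its invariant vectors are the intertwiners, and $\sigma((\tr\ot\id)(U))=T_U$. So (3) is the inequality (\ref{kazhdan}).
\end{proof}

The next statement is a standard form of Stinespring's theorem.

\begin{proposition}\label{PropDil}
Let $\theta:C^u(P)\to M$ be u.c.p. Then there are an infinite dimensional Hilbert space $\cK$, a unit vector $k\in\cK$ and a unital $*$-homomorphism $\pi:C^u(P)\to B(\cK)\ot M$ such that $\theta=(\omega_k\ot\id)\circ\pi$.
\end{proposition}

\begin{proof}
Let $\pi_0$ be the minimal Stinespring dilation of $\theta$, acting on a Hilbert space $\mathcal E\supset\cH$. The action of $M'$ on $\cH$ extends to a normal action on $\mathcal E$ which commutes with $\pi_0$. The $M'$-module $\mathcal E\ominus\cH$ embeds in a multiple of $\cH$. So we may assume that $\mathcal E\subset\cK\ot\cH$, with $\cH$ identified with $k\ot\cH$ and $M'$ acting as $1\ot M'$. Extend $\pi_0$ by the counit on the orthogonal complement of $\mathcal E$. The resulting representation commutes with $1\ot M'$.
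\end{proof}

The compactness of a l.c. quantum group whose algebra is a finite factor is due to Fima \cite{FimaFactors}. We need the following variant.

\begin{proposition}\label{PropHaar}
Let $(M,\de)$ be a l.c. quantum group and $\tau$ a faithful normal state on $M$ with $(\tau\ot\tau)\circ\de=\tau$. Then $(M,\de)$ is compact and $\tau$ is its Haar state.
\end{proposition}

\begin{proof}
Let $W\in M\ot\hat M$ be the multiplicative unitary, so that $\de(x)=W^*(1\ot x)W$. Write $\tau=\omega_\eta$ with $\eta$ cyclic and separating. The map $\omega\mapsto(\omega\ot\id)(W)$ is injective and multiplicative on $M_*$. So $(\tau\ot\id)(W)$ is a non-zero idempotent contraction, that is, a non-zero projection.

A unit vector $\xi$ in its range satisfies $W(\eta\ot\xi)=\eta\ot\xi$. Applying $M'\ot1$, we get $W(\zeta\ot\xi)=\zeta\ot\xi$ for all $\zeta$. Hence $\omega_\xi$ is a left invariant normal state, and $(M,\de)$ is compact.

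For a representation $U$, the operator $p=(\id\ot\tau)(U)$ is again a projection. For $\xi$ in its range we have $U(\xi\ot\eta)=\xi\ot\eta$. As $\eta$ is separating, $U(p\ot1)=p\ot1$. Thus $p=0$ when $U$ is irreducible and non-trivial, and $\tau$ is the Haar state.
\end{proof}

\end{document}
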